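# Locally homogeneous metrics with $\mathrm G_2^*$-holonomy of type III

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a locally homogeneous metric of signature $(4,3)$ whose holonomy algebra is an indecomposable type III subalgebra of $\mathfrak g_2^*$ has abelian holonomy algebra. This was known for symmetric spaces and for Lie groups with a left-invariant parallel $\mathrm G_2^*$-structure. We allow arbitrary isotropy and assume no invariance of the $\mathrm G_2^*$-structure. The conclusion fails in cohomogeneity one and for curvature homogeneous metrics.

## 1. Introduction

A subalgebra $\mathfrak h\subset\mathfrak g_2^*\subset\mathfrak{so}(4,3)$ is *indecomposable* if it preserves no proper non-zero non-degenerate subspace of $\mathbb R^{4,3}$. It is *of type III* if, in addition, the socle (the maximal semisimple subrepresentation) of $\mathbb R^{4,3}$ has dimension three.

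**Known results.** Fino and Kath [FK] showed that there are at most eight holonomy algebras of type III up to conjugacy, and Volkhausen [V] realised all eight by local metrics. Two of them are abelian. Kath [K] classified the indecomposable symmetric spaces with $\mathrm G_2^*$-structure; their holonomy is abelian.

Del Barco, Ferreira and Kath [BFK] asked which holonomy algebras in $\mathfrak g_2^*$ are realised by left-invariant *metrics*. They answered this for type III under the additional assumption that the parallel $\mathrm G_2^*$-structure is also left-invariant: exactly the two abelian algebras occur [BFK, Theorem 1.1].

**New results.** Manifolds are assumed connected. A metric is *locally homogeneous* if germs of Killing fields span every tangent space. This includes all invariant metrics on homogeneous spaces, reductive or not.

**Theorem A.** *For $\mathfrak h\subset\mathfrak g_2^*$ indecomposable of type III, the following are equivalent:*

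1. *$\mathfrak h$ is the holonomy algebra of a locally homogeneous metric;*
2. *$\mathfrak h$ is the holonomy algebra of a left-invariant metric on a Lie group;*
3. *$\mathfrak h$ is abelian.*

The new implication is (1)⇒(3), and its proof does not use the non-existence part of [BFK]. In particular, Theorem A settles their question for type III with no additional assumption.

The next result shows that Theorem A cannot be reduced to the invariant case by choosing another group or another three-form.

**Theorem B.** *There is a left-invariant metric with holonomy of type III such that no parallel $\mathrm G_2^*$-structure inducing it, on any open set, is preserved by a transitive algebra of Killing fields.*

The hypothesis of Theorem A is sharp in two senses.

**Theorem C.** *There are metrics on $\mathbb R^7$ with non-abelian holonomy of type III of each of the following kinds:*

1. *invariant under a free action of a six-dimensional Lie group;*
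2. *curvature homogeneous, that is, with curvature tensors at any two points related by a linear isometry.*

Part of the proof works in every dimension and signature. Let $V=P\oplus V_0\oplus P'$ be a pseudo-Euclidean space, where $P,P'$ are totally null planes in duality and $V_0=(P\oplus P')^\perp$. Let $D\in\mathfrak{so}(V)=\bigwedge^2V$ act on the three summands by $1,0,-1$.

**Theorem D.** *If $\mathfrak u\subset V_0\wedge P$ is a subspace with $[\mathfrak u,\mathfrak u]=0$, then $\mathbb RD\oplus\mathfrak u\oplus\bigwedge^2P$ is not the holonomy algebra of a locally homogeneous metric.*

For $\dim V=4$ this is due to Derdzinski [D]. We do not classify the homogeneous holonomy algebras of types I and II.

Two ideas are taken from [BFK]: placing the connection in the normaliser of the holonomy algebra, and seeking a common invariant line for its $\mathfrak{gl}_2$-part. Here the normaliser must be taken in $\mathfrak{so}(4,3)$, and we work with forms on the full Killing algebra.

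## 2. Preliminaries

### 2.1. Killing fields

Let $(M,g)$ be locally homogeneous, and identify $T_oM$ with $V$ by a frame. Let $\mathfrak g$ be the space of Killing germs at $o$, with the negative of the vector field bracket. Put
$$\theta(X)=X_o\in V,\qquad \Lambda(X)=(\nabla X)_o\in\mathfrak{so}(V).$$
The map $\theta$ is onto. The standard identities for Killing fields (cf. [KN, Ch. X]) are
$$\begin{aligned}\theta([X,X'])&=\Lambda(X)\theta(X')-\Lambda(X')\theta(X),\\ R(\theta X,\theta X')&=[\Lambda(X),\Lambda(X')]-\Lambda([X,X']).\end{aligned}\tag{1}$$
Moreover, $\nabla_{\theta(X)}Q=\Lambda(X)\cdot Q$ for each tensor field $Q$ preserved by $X$.

We regard $\theta$ and $\Lambda$ as one-forms on $\mathfrak g$, with $d\chi(X,X')=-\chi([X,X'])$. **Juxtaposition of forms means exterior product.** Then (1) reads $d\theta=-\Lambda\theta$ and $d\Lambda+\Lambda\Lambda=R$.

The infinitesimal holonomy algebra has constant dimension on $M$. Hence the holonomy algebra $\mathfrak h$ is spanned by the values of the tensors $\nabla^kR$ at $o$ [KN, Ch. II §10, Ch. III §9]. Taking $Q=\nabla^kR$ above gives:

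**(H)** *$\mathfrak h$ is the smallest $\operatorname{ad}\Lambda(\mathfrak g)$-invariant subspace containing the values of $R$. In particular, $\Lambda(\mathfrak g)$ normalises $\mathfrak h$.*

We write $(x\wedge x')z=\langle x',z\rangle x-\langle x,z\rangle x'$. For $Z,Z'\in\mathfrak{so}(V)$ put
$$Z^\flat=\langle Z\cdot,\cdot\rangle,\qquad Z\odot Z'=Z^\flat\otimes Z'+Z'^\flat\otimes Z.$$
By pair symmetry, an algebraic curvature tensor with values in $\mathfrak h$ lies in $\operatorname{Sym}^2\mathfrak h$, the span of the $Z\odot Z'$ with $Z,Z'\in\mathfrak h$.

### 2.2. The algebras of type III

Let $V=\mathbb R^{4,3}$ have basis $e_1,\dots,e_7$, with non-zero products
$$\langle e_1,e_5\rangle=\langle e_2,e_6\rangle=\langle e_3,e_7\rangle=1,\qquad\langle e_4,e_4\rangle=-1.$$
Put $S=\operatorname{span}(e_1,e_2,e_3)$ and
$$N_i=\sqrt2\,e_4\wedge e_i\ \ (i=1,2,3),\quad Y_0=e_2\wedge e_3,\quad Y_1=e_2\wedge e_1,\quad Y_2=e_3\wedge e_1,\quad U=N_1+Y_0.$$
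The stabiliser of $S$ in $\mathfrak{so}(V)$ is $\mathfrak{gl}(S)\oplus\operatorname{span}(N_i,Y_j)$. The only non-zero brackets among the $N_i,Y_j$ are $[N_i,N_j]=2e_i\wedge e_j$.

Embed $\mathfrak{gl}_2=\mathfrak{gl}(2,\mathbb R)$ by $A\mapsto\operatorname{diag}(\operatorname{tr}A,A,0,-\operatorname{tr}A,-A^\top)$, and embed $\mathrm{GL}_2$ correspondingly. Let $E,F\in\mathfrak{gl}_2$ be the upper and lower off-diagonal matrix units, and let $H=[E,F]$. Put
$$\mathfrak m_1=\operatorname{span}(U,Y_1),\qquad\mathfrak m_2=\operatorname{span}(U,Y_1,Y_2).$$
We name the components of $\theta$ as follows:
$$\sigma=\theta^1,\quad\xi=(\xi^1,\xi^2)^\top=(\theta^2,\theta^3)^\top,\quad\zeta=\sqrt2\,\theta^4,\quad\tau=\theta^5,\quad(\eta_1,\eta_2)=(\theta^6,\theta^7).$$
Repeated upper and lower indices are summed over $\{1,2\}$.

We use two results of [FK], restated in [BFK, Theorem 2.4 and Table 1].

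**Classification.** A holonomy algebra of type III is conjugate to one of the following:

- $\mathfrak a\ltimes\mathfrak m_2$, where $\mathfrak a$ is $\mathfrak{sl}_2$, $\mathfrak{gl}_2$, $\mathfrak{co}(2)$ or the algebra $\mathfrak d$ of diagonal matrices;
- $\mathbb R\operatorname{diag}(1,0)\ltimes\mathfrak m_k$ or $\mathfrak m_k$, where $k\in\{1,2\}$.

**Curvature.** Every algebraic curvature tensor with values in $\mathfrak{gl}_2\ltimes\mathfrak m_2$ has the form $R=\Theta+w^j\tau\eta_j\,U+\Omega^iY_i$, where
$$\begin{aligned}
\Theta&=\begin{pmatrix}\psi_2&\psi_3\\ \psi_1&-\psi_2\end{pmatrix}\eta_1+\begin{pmatrix}\psi_1&-\psi_2\\ \psi_0&-\psi_1\end{pmatrix}\eta_2+C^j\tau\eta_j,\\
\Omega^i&=\beta^i\sigma\tau+(B^{ij}\xi)\eta_j+w^i(\zeta\tau-\eta_1\eta_2)+J^{ij}\tau\eta_j.
\end{aligned}\tag{2}$$
Here $w^j$ and $J^{ij}=J^{ji}$ are real numbers. The $C^j$ are real $2\times2$ matrices, $\beta^j=\operatorname{tr}C^j$, and the $i$-th row of $C^j$ is $B^{ij}=B^{ji}$. Finally, for some real $s_0,\dots,s_4$,
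$$\psi_0=s_0\xi^1+s_1\xi^2,\quad\psi_1=-s_1\xi^1+s_2\xi^2,\quad\psi_2=-s_2\xi^1+s_3\xi^2,\quad\psi_3=s_3\xi^1+s_4\xi^2.\tag{3}$$

## 3. Proof of Theorem D

Suppose that $\mathfrak h=\mathbb RD\oplus\mathfrak n$, where $\mathfrak n=\mathfrak u\oplus\bigwedge^2P$, is the holonomy algebra of a locally homogeneous metric. Choose dual bases $e_1,e_2$ of $P$ and $e_5,e_6$ of $P'$. Put $\tau=\theta^5$, $\eta=\theta^6$ and $Y=e_2\wedge e_1$, so that $Y^\flat=\tau\eta$.

The algebra $\mathfrak n=[\mathfrak h,\mathfrak h]$ is abelian. Its common kernel lies between $P$ and $P^\perp$, and $\mathfrak h$ maps this kernel onto $P$. Hence $\Lambda$ preserves $P$, and
$$\Lambda=L+K+N+yY,$$
where $L,K,N$ take values in $\mathfrak{gl}(P)$, $\mathfrak{so}(V_0)$, $V_0\wedge P$ respectively.

**Normalising the frame.** Let $Q$ be an algebraic curvature tensor with values in $\mathfrak h$, and let $\rho$ be its $D$-component. The first Bianchi identity gives $\rho\tau=\rho\eta=0$, so $\rho=r(Q)\tau\eta$ for a number $r(Q)$. Thus $Q\in r(Q)D\odot Y+\operatorname{Sym}^2\mathfrak n$, and
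$$Q(x,\cdot)=r(Q)\langle x,\cdot\rangle Y\qquad(x\in P).\tag{4}$$

By (H), $r:=r(R)\ne0$. We have $dL+LL=r\tau\eta\,I$. Therefore $d\operatorname{tr}L=2r\tau\eta$ and $0=d(\tau\eta)=(\operatorname{tr}L)\tau\eta$. So $\operatorname{tr}L$ is a non-zero combination of $\tau$ and $\eta$. After a change of basis of $P$,
$$\operatorname{tr}L=\tau,\qquad L=\begin{pmatrix}a&b\\c&\tau-a\end{pmatrix}.$$
Now $2r\tau\eta=d\tau=a\tau+c\eta$, which gives
$$a=a_1\tau+a_2\eta,\qquad c=c_1\tau+c_2\eta,\qquad c_1-a_2=2r.\tag{5}$$

Write $R=D'\odot Y+R'$ with $D'\in rD+\mathfrak n$ and $R'\in\operatorname{Sym}^2\mathfrak u$. The group $\exp\mathfrak n$ fixes $Y,R',\tau,\eta,L$. It is transitive on $rD+\mathfrak n$, because $\operatorname{ad}D$ is invertible on $\mathfrak n$. So we may assume
$$R=rD\odot Y+R'.$$

**The connection along $P$.** Let $X\in\mathfrak g$ with $x=\theta(X)\in P$. From $\nabla R=\Lambda\cdot R$ and $\operatorname{tr}L=\tau$ we get $r(\nabla_zR)=r\tau(z)$ for $z\in V$. The second Bianchi identity and (4) then give
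$$(\nabla_xR)(e_5,e_6)=r\theta^2(X)\,Y.$$
On the other hand, $R(e_5,e_6)=rD$ and $\operatorname{tr}L(X)=0$. Hence
$$(\Lambda(X)\cdot R)(e_5,e_6)=-rN(X)+(N(X)\cdot R')(e_5,e_6)-4ry(X)\,Y.$$
The middle term lies in $\mathfrak u$, because $R'(e_5,e_6)=0$. Comparing the two formulas shows that $N(X)\in\mathfrak u$. Since $\mathfrak u$ is abelian, the middle term then vanishes. Thus
$$N(X)=0,\qquad y(X)=-\tfrac14\theta^2(X)\qquad\text{whenever }\theta(X)\in P.\tag{6}$$
For such $X$ and any $X'\in\mathfrak g$, the $Y$-component of (1) is therefore
$$r\langle\theta X,\theta X'\rangle=-\tau(X')y(X)-y([X,X']).\tag{7}$$

**The contradiction.** First take $\theta(X)=e_2$ and $\theta(X')=e_6$. Since $a,c,\tau$ vanish on $X$, we have $\Lambda(X)e_6\in\mathbb Re_1$. So $\theta([X,X'])\in a_2e_2+\mathbb Re_1$. Equations (6) and (7) give $a_2=4r$, and (5) gives $c_1=6r$.

Next take $\theta(X)=e_1$ and $\theta(X')=e_5$. Evaluate $da+bc=r\tau\eta$ on $(X,X')$, using $d\eta=b\tau+(\tau-a)\eta$. This gives $(a_2+c_1)b(X)=0$, so $b(X)=0$. By (6), $\Lambda(X)e_5=0$, and so $\theta([X,X'])=-a_1e_1-c_1e_2$. Now (6) and (7) give $c_1=-4r$. This contradicts $c_1=6r\neq0$. ∎

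Take $P=\operatorname{span}(e_1,e_2)\subset\mathbb R^{4,3}$. Then $D$ is the image of $\operatorname{diag}(1,0)\in\mathfrak{gl}_2$. With $\mathfrak u=\mathbb RU$ or $\mathfrak u=\operatorname{span}(U,Y_2)$, Theorem D excludes both algebras $\mathbb R\operatorname{diag}(1,0)\ltimes\mathfrak m_k$.

## 4. Structure equations and the diagonal case

In Sections 4 and 5 we suppose that a locally homogeneous metric has holonomy $\mathfrak h=\mathfrak a\ltimes\mathfrak m_2$ with $\mathfrak a\in\{\mathfrak{sl}_2,\mathfrak{gl}_2,\mathfrak{co}(2),\mathfrak d\}$.

**Lemma 1.** *The normaliser of $\mathfrak h$ in $\mathfrak{so}(V)$ lies in $\tilde{\mathfrak h}=\mathfrak{gl}_2\ltimes\operatorname{span}(N_1,Y_0,Y_1,Y_2)$. If $\mathfrak a=\mathfrak d$, its $\mathfrak{gl}_2$-part is diagonal.*

*Proof.* The connected normaliser preserves the socle $S$ and each of its isotypic components. It therefore preserves $\mathbb Re_1$ and $\operatorname{span}(e_2,e_3)$, and also $\mathbb Re_2$ and $\mathbb Re_3$ if $\mathfrak a=\mathfrak d$. So a normalising element has the form
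$$Z=Z_0+\lambda e_1\wedge e_5+e_4\wedge x,\qquad Z_0\in\tilde{\mathfrak h},\quad x\in\operatorname{span}(e_2,e_3).$$
For $A\in\mathfrak a$ we have $[A,Z]\equiv e_4\wedge Ax$ modulo $\tilde{\mathfrak h}$, so $x=0$. Then $[Z,U]\equiv\lambda N_1$ modulo $\mathfrak m_2$, so $\lambda=0$. ∎

Hence $\Lambda=A+vN_1+v'Y_0+y^iY_i$, where $A$ is now a $\mathfrak{gl}_2$-valued one-form. Put $\alpha=\operatorname{tr}A$. The equation $d\theta=-\Lambda\theta$ becomes
$$\begin{gathered}
d\tau=\alpha\tau,\qquad d\eta_j=A^i_j\eta_i,\qquad d\zeta=-2v\tau,\qquad d\sigma=-\alpha\sigma-v\zeta+y^i\eta_i,\\
d\xi^1=-(A\xi)^1-y^1\tau-v'\eta_2,\qquad d\xi^2=-(A\xi)^2-y^2\tau+v'\eta_1.
\end{gathered}\tag{8}$$
The curvature equation gives
$$dA+AA=\Theta,\quad d\alpha=\beta^j\tau\eta_j,\quad dv+\alpha v=w^j\tau\eta_j,\quad dy+(A+\alpha)y=\Omega.\tag{9}$$

**Proposition 2.** $\mathfrak a\ne\mathfrak d$.

*Proof.* Otherwise $A=\operatorname{diag}(a_1,a_2)$, so $\Theta$ is diagonal. By (2), $da_i=r_i\tau\eta_i$ for some numbers $r_i$, and $r_1r_2\ne0$ by (H). Differentiating gives $(\alpha+a_i)\tau\eta_i=0$, so
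$$\phi_i:=\alpha+a_i=m_i\tau+k_i\eta_i$$
for some numbers $m_i,k_i$. We have $3\alpha=\phi_1+\phi_2$ and $3a_1=2\phi_1-\phi_2$. Also
$$2r_1\tau\eta_1+r_2\tau\eta_2=d\phi_1=m_1\alpha\tau+k_1a_1\eta_1.$$
The coefficients of $\tau\eta_2$ and $\eta_1\eta_2$ give $3r_2=-m_1k_2$ and $k_1k_2=0$. By symmetry, $3r_1=-m_2k_1$. Thus $r_1r_2=0$, a contradiction. ∎

## 5. The irreducible cases

Now let $\mathfrak a$ be $\mathfrak{sl}_2$, $\mathfrak{gl}_2$ or $\mathfrak{co}(2)$. Each acts irreducibly on $\mathbb R^2$. By (H):

- **(a)** the matrices $A(X)$, $X\in\mathfrak g$, have no common invariant line;
- **(b)** $\Theta\ne0$;
- **(c)** $(\beta,w)\ne0$.

For (c), note that otherwise $R$ takes values in the ideal $\mathfrak{sl}_2\oplus\operatorname{span}(Y_1,Y_2)$ of $\tilde{\mathfrak h}$, which does not contain $U$.

We show that (a)–(c) contradict (8) and (9). These conditions are preserved by frame changes in $\mathrm{GL}_2$. A *shear* is a frame change by an upper unipotent matrix. It fixes $\tau$, $\eta_1$ and $A^2_1$, and adds a multiple of $\eta_1$ to $\eta_2$. Put
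$$W=\operatorname{span}(\tau,\eta_1,\eta_2)\subset\mathfrak g^*,\qquad A=\begin{pmatrix}a&b\\c&\alpha-a\end{pmatrix}.$$
Then
$$\Theta^1_1=da+bc,\qquad\Theta^2_1=dc+(\alpha-2a)c,\qquad\Theta^1_2=db+(2a-\alpha)b.$$

### 5.1. Reduction to three dimensions

**Lemma 3.** *All entries of $A$ lie in $W$.*

*Proof.* If $\beta\ne0$, choose the frame so that $\beta=(1,0)$ and put $n=1$. If $\beta=0$, choose it so that $w=(1,0)$ and put $n=2$. Differentiating the second or the third equation of (9), respectively, gives
$$\tau\big((a+n\alpha)\eta_1+c\eta_2\big)=0.$$
By Cartan's lemma,
$$a+n\alpha=p_0\tau+p_1\eta_1+p_2\eta_2,\qquad c=c_0\tau+p_2\eta_1+p_3\eta_2.$$

Let $\mathfrak f\subset\mathfrak g$ be the annihilator of $W$. It is a subalgebra by (8). A bar denotes restriction to $\mathfrak f$. Since $\bar a=-n\bar\alpha$ and $\bar c=0$, we must prove $\bar\alpha=\bar b=0$.

Contraction with elements of $\mathfrak f$ sends
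$$d\tau\mapsto\bar\alpha\,\tau,\qquad d\eta_1\mapsto-n\bar\alpha\,\eta_1,\qquad d\eta_2\mapsto\bar b\,\eta_1+(n+1)\bar\alpha\,\eta_2,\qquad d\alpha\mapsto0.\tag{10}$$
Contracting $\Theta^2_1$ and $\Theta^1_1$ and comparing with (2), we obtain on $\mathfrak f$
$$\begin{gathered}c_0\bar\alpha=0,\qquad p_0\bar\alpha+c_0\bar b=0,\\
\psi_0=(3n+2)p_3\bar\alpha,\qquad\psi_1=(n+1)p_2\bar\alpha+p_3\bar b,\qquad\psi_2=2p_2\bar b-np_1\bar\alpha.\end{gathered}\tag{11}$$

Suppose $(\bar\alpha,\bar b)\ne0$. Then $c_0=0$, and so $(p_2,p_3)\ne0$ by (a). By (11) we can write
$$\bar\alpha=\alpha_1\xi^1+\alpha_2\xi^2,\qquad\bar b=b_1\xi^1+b_2\xi^2.$$
On $\mathfrak f$ the forms $\xi^1,\xi^2$ are independent, and (8) gives
$$d\xi^1=-(n\alpha_2+b_1)\xi^1\xi^2,\qquad d\xi^2=-(n+1)\alpha_1\xi^1\xi^2.$$
Since $\Theta$ vanishes on $\mathfrak f$, we have $d\bar\alpha=0$ and $d\bar b=(2n+1)\bar\alpha\bar b$. That is,
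$$\alpha_1\big(b_1+(2n+1)\alpha_2\big)=0,\qquad b_1\big((n+1)\alpha_2-b_1\big)=(3n+2)\alpha_1b_2.\tag{12}$$

*Case $p_3\ne0$.* After a shear, $p_2=0$. Comparing the expressions for $s_1$ and $s_2$ given by (3) and (11) yields
$$b_1=-(3n+2)\alpha_2,\qquad p_3b_2=np_1\alpha_1.$$
Then (12) becomes $\alpha_1\alpha_2=0$ and $\alpha_1b_2=-(4n+3)\alpha_2^2$. Hence $\alpha_2=b_1=\alpha_1b_2=0$, and $p_3b_2^2=np_1\alpha_1b_2=0$. So $\bar b=0$ and $\alpha_1\ne0$. It follows that $p_0=p_1=0$, $a=-n\alpha$, $\psi_2=0$ and $s_3=0$.

Write $b=k_0\tau+k_1\eta_1+k_2\eta_2$. Contract $\Theta^1_2=db-(2n+1)\alpha b$ with an $X$ such that $\theta(X)=e_2$. By (2) and (10),
$$0=-\alpha_1\big(2nk_0\tau+(3n+1)k_1\eta_1+nk_2\eta_2\big).$$
Thus $b=0$, contradicting (a).

*Case $p_3=0$, $p_2\ne0$.* Now $\psi_0=0$, and (3) and (11) give $\alpha_1=0$ and $(n+1)\alpha_2=-2b_1$. By (12), $b_1=0$. Hence $\bar\alpha=0$, $\psi_1=0$ and $\bar b\ne0$.

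So $\alpha\in W$. By (10), $\alpha$ has no $\eta_2$-term. Since $c=p_2\eta_1$,
$$\Theta^2_1=p_2(\alpha-a)\eta_1+p_2^2\eta_1\eta_2\equiv2p_2^2\,\eta_1\eta_2\pmod\tau.$$
But $\psi_0=\psi_1=0$, so $\Theta^2_1\equiv0\pmod\tau$ by (2). This is a contradiction. ∎

We may therefore write $A=\Gamma_0\tau+\Gamma_1\eta_1+\Gamma_2\eta_2$ with real matrices $\Gamma_i$. Consequently $dW\subset\bigwedge^2W$, all $\psi_i$ vanish, and $\Theta=C^j\tau\eta_j$.

### 5.2. An integrability condition

Define rows $\widehat B^{ij}$, $\dot B^{ij}$ and numbers $\gamma^{ij}$ by
$$\begin{aligned}
\widehat B^{ij}z&=2B^{ij}z+\beta^iz^j+\beta^jz^i\qquad(z\in\mathbb R^2),\\
\dot B^{ij}&=(\Gamma_0)^i_kB^{kj}+(\Gamma_0)^j_kB^{ik}+B^{ij}(\operatorname{tr}\Gamma_0-\Gamma_0),\\
\gamma^{ij}&=\big((\Gamma_j+\operatorname{tr}\Gamma_j)\beta\big)^i.
\end{aligned}$$

**Lemma 4.** *If $\theta(X)\in S$, then*
$$\widehat B^{ij}y(X)=\gamma^{ij}\sigma(X)-\dot B^{ij}\xi(X).\tag{13}$$
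*In particular, every linear relation among $\widehat B^{11},\widehat B^{12},\widehat B^{22}$ also holds among the corresponding $\dot B^{ij}$, and among the corresponding $\gamma^{ij}$.*

*Proof.* Differentiating the last equation of (9) gives
$$d\Omega+(A+\alpha)\Omega=(\Theta+d\alpha)y.$$
Compute modulo the algebraic ideal generated by $\zeta$ and $\eta_1\eta_2$, which contains $\bigwedge^3W$. By (8), the terms of (2) involving $w$ and $J$ contribute nothing, while
$$d(\sigma\tau)\equiv-y^j\tau\eta_j,\qquad d(\xi^k\eta_j)\equiv-(A\xi)^k\eta_j-y^k\tau\eta_j+A^l_j\xi^k\eta_l.$$
So the $i$-th component of the left side is congruent to
$$(\gamma^{ij}\sigma-\dot B^{ij}\xi-\beta^iy^j-B^{ij}y)\tau\eta_j.$$
The $i$-th component of the right side is $(B^{ij}y+\beta^jy^i)\tau\eta_j$. Evaluating on $X$ and on lifts of $e_5$ and $e_{5+j}$ to $\mathfrak g$ proves (13). The last assertion follows because $\sigma(X)$ and $\xi(X)$ can be prescribed freely. ∎

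### 5.3. The remaining possibilities

Choose the frame afresh so that
$$\alpha\equiv\varepsilon\eta_1,\qquad d\eta_1\equiv0\pmod\tau,\qquad\varepsilon\in\{0,1\}.$$
If $\alpha\notin\mathbb R\tau$, the second condition follows from the first, by (9). If $\alpha\in\mathbb R\tau$, it can be arranged because $d\eta_1$ and $d\eta_2$ are multiples of $\eta_1\eta_2$ modulo $\tau$. Then
$$\Gamma_0=\begin{pmatrix}m_1&m_2\\m_3&m_4\end{pmatrix},\qquad\Gamma_1=\begin{pmatrix}p&l\\q&\varepsilon-p\end{pmatrix},\qquad\Gamma_2=\begin{pmatrix}q&k\\s&-q\end{pmatrix}.$$
With $\kappa=\varepsilon-p-k$, equations (8) give
$$d\tau=\varepsilon\eta_1\tau,\qquad d\eta_1=\tau(m_1\eta_1+m_3\eta_2),\qquad d\eta_2=\kappa\eta_1\eta_2+\tau(m_2\eta_1+m_4\eta_2).$$
The identities $d^2\eta_j=0$ read
$$m_3(\kappa+\varepsilon)=0,\qquad\kappa m_1=\varepsilon m_4.\tag{14}$$
Expanding $dA+AA=C^j\tau\eta_j$ gives $[\Gamma_1,\Gamma_2]+\kappa\Gamma_2=0$ and
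$$C^1=-\varepsilon\Gamma_0+m_1\Gamma_1+m_2\Gamma_2+[\Gamma_0,\Gamma_1],\qquad C^2=m_3\Gamma_1+m_4\Gamma_2+[\Gamma_0,\Gamma_2].\tag{15}$$
In particular, $\beta=\varepsilon(-m_4,m_3)$.

The lower left entry of $[\Gamma_1,\Gamma_2]+\kappa\Gamma_2$ is $2q^2+s(2\varepsilon-3p-k)$. So $q=0$ if $s=0$. If $s\ne0$, a shear makes $q=0$. The matrix equation then reads
$$ls=0,\qquad k(p-k)=0,\qquad s(2\varepsilon-3p-k)=0.\tag{16}$$
If $s=0$, then $m_3\ne0$ by (a), and so $\kappa=-\varepsilon$ by (14). By (16), the following four cases are exhaustive.

**Case 1: $\varepsilon=0$.** If $s\ne0$, then $p=k=l=0$, and interchanging the two basis vectors of $\mathbb R^2$ reduces us to $s=0$. So assume $s=0$. Then $m_3\ne0$ and $p+k=0$, so $p=k=0$ by (16).

Thus $\Gamma_1=lE$ and $\Gamma_2=0$, with $l\ne0$ by (b). By (15), $C^2=m_3lE$. Hence $\widehat B^{22}=0$, whereas $\dot B^{22}=(0,2m_3^2l)\ne0$. This contradicts Lemma 4.

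**Case 2: $\varepsilon=1$, $s=0$.** Here $m_3\ne0$, $k=2-p$, $p\in\{1,2\}$ and $m_4=-m_1$. After a shear, $m_1=m_4=0$. Then $\alpha=\eta_1$, $\beta=(0,m_3)$ and
$$C^2=m_3\begin{pmatrix}2p-2&l\\0&3-2p\end{pmatrix}.$$
Therefore
$$\widehat B^{22}=m_3(0,\,8-4p),\qquad\dot B^{22}=m_3^2(6p-7,\,2l),\qquad\gamma^{22}=0.$$
Lemma 4 excludes $p=2$. For $p=1$ it gives
$$4y^2=m_3(\xi^1-2l\xi^2)\quad\text{on }\theta^{-1}(S).\tag{17}$$

Choose $X,T\in\mathfrak g$ with $\theta(X)=e_1$ and $\theta(T)=e_5$. Then $y^2(X)=0$. Since $\widehat B^{12}=m_3(1,2l)$ and $\gamma^{12}=m_3$, equation (13) gives $y^1(X)=1$. Differentiating the third equation of (9) gives $m_3\tau\eta_2v\in\bigwedge^3W$, so $v(X)=0$. Hence
$$\theta([X,T])=\Lambda(X)e_5-\Lambda(T)e_1=e_2.$$
Now evaluate $dy^2+cy^1+(2\alpha-a)y^2=\Omega^2$ on $(X,T)$. By (17) the result is $-\tfrac14m_3-m_3=m_3$, a contradiction.

**Case 3: $\varepsilon=1$, $s\ne0$, $l=0$, $k=p=\tfrac12$.** Here $\kappa=0$, so $m_3=m_4=0$ and $\beta=0$. By (15),
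$$B^{11}=-\tfrac12(m_1,m_2),\qquad B^{12}=(sm_2,\tfrac12m_1),\qquad B^{22}=2sB^{11}.$$
In particular, $\Gamma_0\ne0$ by (b). Lemma 4 gives $\dot B^{22}=2s\dot B^{11}$. This says $m_1B^{11}+m_2B^{12}=0$, that is, $m_1^2=2sm_2^2$.

Consequently $(m_1,m_2)\Gamma_2=(sm_2,\tfrac12m_1)$ is a multiple of $(m_1,m_2)$. The line $\ker\Gamma_0$ is then invariant under $\Gamma_0$, $\Gamma_1=\tfrac12I$ and $\Gamma_2$. This contradicts (a).

**Case 4: $\varepsilon=1$, $s\ne0$, $l=k=0$, $p=\tfrac23$.** Here $\kappa=\tfrac13$, so $m_3=0$ and $m_1=3m_4$. Put $m=m_4$ and $\mu=m_2$. By (a), $\mu\ne0$. From (15) and $\beta=(-m,0)$ we compute:

| $ij$ | $B^{ij}$ | $\widehat B^{ij}$ | $\gamma^{ij}$ | first entry of $\dot B^{ij}$ |
|---|---|---|---|---|
| $11$ | $(-m,-\frac43\mu)$ | $(-4m,-\frac83\mu)$ | $-\frac53m$ | $2s\mu^2-7m^2$ |
| $12$ | $(s\mu,0)$ | $(2s\mu,-m)$ | $0$ | $4sm\mu$ |
| $22$ | $(-sm,-s\mu)$ | $(-2sm,-2s\mu)$ | $-sm$ | $-3sm^2$ |

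Put $x=s\mu^2\ne0$. Then
$$3s(m^2+2x)\widehat B^{11}+4sm\mu\,\widehat B^{12}-(6m^2+8x)\widehat B^{22}=0.$$
By Lemma 4, the last two columns satisfy the same relation. After division by $s$, this gives
$$m(m^2-2x)=0,\qquad12x^2+4xm^2-3m^4=0.$$
By the first equation, $m=0$ or $m^2=2x$. The second then reads $12x^2=0$ or $8x^2=0$, a contradiction.

### 5.4. Proof of Theorem A

Section 3, Proposition 2 and Sections 5.1–5.3 exclude all six non-abelian algebras in the classification. This proves (1)⇒(3).

An abelian algebra of type III is conjugate to $\mathfrak m_1$ or $\mathfrak m_2$, and both are holonomy algebras of left-invariant metrics [BFK, Lemma 2.1 and §7]. This gives (3)⇒(2). The implication (2)⇒(1) is immediate. ∎

## 6. Examples

In each example we give a coframe $(\sigma,\xi^1,\xi^2,\zeta,\tau,\eta_1,\eta_2)$ and use the metric
$$g=2(\sigma\cdot\tau+\xi^1\cdot\eta_1+\xi^2\cdot\eta_2)-\tfrac12\zeta\cdot\zeta,$$
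where the dot is the symmetric product. Its Levi-Civita form is the unique $\mathfrak{so}(V)$-valued form $\Lambda$ with $d\theta=-\Lambda\theta$.

### 6.1. Proof of Theorem B

The following equations satisfy $d^2=0$, so they define a left-invariant coframe on a simply connected Lie group:
$$\begin{gathered}
d\tau=d\sigma=0,\qquad d\eta_1=\tau\eta_1,\qquad d\eta_2=-\tau\eta_2,\qquad d\zeta=2\tau\eta_1-\eta_1\eta_2,\\
d\xi^1=-\tau\xi^1+\zeta\tau+\tau\eta_1+4\zeta\eta_2-7\eta_1\eta_2,\qquad d\xi^2=\tau\xi^2-\tfrac32\zeta\eta_1.
\end{gathered}$$
The Levi-Civita form is
$$\Lambda=\tau H+\eta_1N_1+\eta_2N_2+\tfrac32\eta_1N_3+(7\eta_1-3\zeta)Y_0+(\eta_1-\zeta)Y_1.$$
To check this, use (8), noting that a term $u^1N_2+u^2N_3$ adds $-u^i\zeta$ to $d\xi^i$ and $-2u^i\eta_i$ to $d\zeta$. On right-invariant fields at the identity, this form agrees with the map $\Lambda$ of Section 2.1.

Computing $d\Lambda+\Lambda\Lambda$ and $\Lambda\cdot R$ gives
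$$R=\tau\eta_1\,U+(\zeta\tau-\eta_1\eta_2)Y_1=U\odot Y_1,$$
$$\nabla R=e_1\otimes R+2e_3\otimes(Y_1\odot Y_1)+3e_2\otimes(Y_1\odot Y_2).$$
Here the metric identifies $\tau,\eta_1,\eta_2$ with $e_1,e_2,e_3$. Since $\Lambda$ normalises $\mathfrak m_2$, the holonomy algebra is $\mathfrak m_2$.

**The isotropy.** Let $K=\Lambda(X)$ for a Killing germ $X$ vanishing at the identity. Then $K\cdot R=0$ and $K\cdot\nabla R=0$. Also $K$ normalises $\mathfrak m_2$, so it preserves $S$, the line $\mathbb Re_1=\mathfrak m_2\mathfrak m_2V$, and $S\wedge e_1=\operatorname{span}(Y_1,Y_2)$.

From $K\cdot R=0$ we get $[K,U]=\lambda U$ and $[K,Y_1]=-\lambda Y_1$ for some $\lambda$. The $U\odot Y_1$-term of $K\cdot\nabla R$ gives $Ke_1=0$. As $Ke_4\in S$, it follows that $[K,U]\in\bigwedge^2S$, so $\lambda=0$. We may thus write $Ke_2=k_1e_1$ and $Ke_3=k_2e_1+k_3e_2+k_4e_3$. Then
$$0=K\cdot\nabla R=(2k_2e_1+5k_3e_2+2k_4e_3)\otimes(Y_1\odot Y_1)+3(k_1e_1+k_4e_2)\otimes(Y_1\odot Y_2).$$
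So $K|_S=0$. Together with $[K,U]=0$, this gives $K\in\mathbb RN_1\oplus\bigwedge^2S$.

**No invariant three-form.** Let $X$ be any Killing germ with $\theta(X)=e_7$. By the above, $\Lambda(X)\in\sqrt2\,e_4\wedge e+\bigwedge^2S$ for some $e\in e_2+\mathbb Re_1$. Since $\bigwedge^2S=S\wedge e+\mathbb RY_2$,
$$\Lambda(X)\in x\wedge e+\mathbb RY_2\qquad\text{for some }x\in\sqrt2\,e_4+S.$$
Suppose that $X$ preserves a parallel $\mathrm G_2^*$-structure $\omega$ inducing $g$. Then $\Lambda(X)$ and the holonomy element $Y_2$ both annihilate $\omega$, hence so does $x\wedge e$.

The stabiliser of $\omega$ is the kernel of its cross product $\bigwedge^2V\to V$, so $x\times e=0$. But the cross product identity [FK, §2.1] gives
$$x\times(x\times e)=-\langle x,x\rangle e+\langle x,e\rangle x=2e\ne0.$$
So the Killing germs preserving $\omega$ do not span the tangent space at the identity. By homogeneity of $g$, the same holds at every point. ∎

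### 6.2. Proof of Theorem C

We use two standard facts. The holonomy algebras form a parallel subbundle of $\mathfrak{so}(TM)$ containing the values of $R$. In a global frame, they lie in any subalgebra containing all values of $\Lambda$.

**(1) Cohomogeneity one.** The equations
$$d\tau=d\eta_2=0,\quad d\eta_1=\tau\eta_2,\quad d\zeta=2\tau\eta_1,\quad d\pi=\tfrac12\zeta\tau-\eta_1\eta_2,\quad d\sigma=\tfrac12\zeta\eta_1+\pi\eta_2$$
satisfy $d^2=0$. They define a left-invariant coframe on a simply connected six-dimensional nilpotent Lie group $G$. On $G\times\mathbb R\cong\mathbb R^7$, with last coordinate $r$, put
$$\xi^1=\pi+r\eta_1,\qquad\xi^2=dr.$$
Then $G$ acts freely and isometrically. Substitution in (8) shows that
$$\Lambda=\tau F+\eta_1(E+U)+(r\eta_2-\tfrac12\zeta)Y_1+\xi^1Y_2,$$
which takes values in $\mathfrak{sl}_2\ltimes\mathfrak m_2$. The curvature is
$$R=-\tau\eta_1H+\tau\eta_2(E+U)+(\xi^2\eta_2-\xi^1\eta_1-\tau\eta_1)Y_1+(\xi^2\eta_1+\zeta\tau-\eta_1\eta_2+2r\tau\eta_2)Y_2.$$
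At every point the holonomy algebra contains $Y_1=-R(e_2,e_6)$ and $Y_2=R(e_3,e_6)$. It therefore contains $H$ and $E+U$. It also contains $[H,E+U]=2E$ and $\nabla_{e_5}H=[F,H]=2F$. So it equals $\mathfrak{sl}_2\ltimes\mathfrak m_2$.

**(2) Curvature homogeneity.** On $\mathbb R^7$ with coordinates $(t,s,x,z,q,p_1,p_2)$, put $a=t\,ds-s\,dt$ and $f=-2te^{st}$. Define
$$\begin{gathered}
\tau=e^{st}dt,\qquad\eta_1=e^{-st}ds,\qquad\eta_2=dx,\qquad\zeta=dz,\\
\sigma=dp_1+p_1a+z\tau,\qquad\xi^1=dp_2+p_2a+x\tau,\qquad\xi^2=dq+t\,ds.
\end{gathered}$$
Then $da=2\tau\eta_1$ and $d\tau+a\tau=f\tau\eta_1$. With $D=\operatorname{diag}(1,0)$, substitution in (8) gives
$$\Lambda=aD+\tau U+\big((2p_1+fz)\tau+(2p_2+fx)\eta_1\big)Y_1.$$
Hence $R\equiv\tau\eta_1(2D+fU)$ modulo $Y_1$. By pair symmetry,
$$R=(2D+fU+jY_1)\odot Y_1$$
for some function $j$. At each point this tensor is conjugate under $\exp\mathfrak m_1$ to $2D\odot Y_1$. So the metric is curvature homogeneous.

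The holonomy bundle contains $Y_1$ and $2D+fU$. Modulo $Y_1$,
$$\nabla_{\partial_s}(2D+fU)\equiv(\partial_sf+tf)U=-4t^2e^{st}U.$$
So at points with $t\neq0$ it contains $U$ and $D$. The holonomy algebra is therefore $\mathbb R\operatorname{diag}(1,0)\ltimes\mathfrak m_1$. ∎

## References

[BFK] V. del Barco, A. C. Ferreira, I. Kath, *Left-invariant $\mathrm G_2^*$-structures of type III*, arXiv:2506.14031.

[D] A. Derdzinski, *Noncompactness and maximum mobility of type III Ricci-flat self-dual neutral Walker four-manifolds*, arXiv:0905.1930.

[FK] A. Fino, I. Kath, *Holonomy groups of $\mathrm G_2^*$-manifolds*, arXiv:1604.00528.

[K] I. Kath, *Indefinite symmetric spaces with $\mathrm G_{2(2)}$-structure*, arXiv:1111.1394.

[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vols. I and II, Interscience, 1963 and 1969.

[V] C. Volkhausen, *Local Type III metrics with holonomy in $\mathrm G_2^*$*, Ann. Global Anal. Geom. 56 (2019); arXiv:1810.09189.
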